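\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bo}{\ensuremath{\operatorname{box}}}
\newcommand{\barbo}{\ensuremath{\overline{\operatorname{box}}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}

\title{A Short Separation of Local and Union Boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The local boxicity $\bo_\ell(H)$, the union boxicity $\barbo(H)$ and the boxicity $\bo(H)$ of a graph $H$ are three ways of measuring covers of its complement by co-interval graphs.
  Bl\"asius, Stumpf and Ueckerdt (\textit{Discrete Mathematics} \textbf{341} (2018)) proved that $\bo_\ell(H) \leq \barbo(H) \leq \bo(H)$, that the first parameter is unbounded, and that in both inequalities the right side can grow while the left side stays fixed.
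  Their proof relies on regular graphs of girth at least six and on the Ramsey theorem for hypergraphs.

  We give a shorter proof that needs neither of these and quotes no other result.
  It consists of one induction and one application of the pigeonhole principle.
  Moreover, the gap that it produces between local boxicity~$2$ and union boxicity is asymptotically best possible.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A finite graph $G$ is a \emph{co-interval graph} if its vertices $v$ can be assigned closed bounded intervals $I(v) \subseteq \R$ so that two vertices are adjacent exactly when their intervals are disjoint.
We always fix such intervals, and write $u \prec v$ if $I(u)$ lies entirely to the left of $I(v)$.
Thus $\prec$ is transitive, and the edges of $G$ are the pairs related by $\prec$.
A \emph{cover} of a graph $F$ is a family of co-interval subgraphs of $F$, not necessarily induced, that together contain all edges of $F$.
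We call its members \emph{pieces}.
Throughout, $H^c$ is the complement of $H$, we write $[t] = \{1,\ldots,t\}$, and logarithms have base~$2$.

\paragraph{Boxicity variants.}
For a graph $H$ we consider three parameters.
\begin{itemize}
 \item The \emph{boxicity} $\bo(H)$ is the least $t$ such that $H^c$ has a cover with $t$ pieces.
 \item The \emph{union boxicity} $\barbo(H)$ is the least $t$ such that $H^c$ has a cover that splits into $t$ \emph{layers}, each consisting of pairwise vertex-disjoint pieces.
 \item The \emph{local boxicity} $\bo_\ell(H)$ is the least $t$ such that $H^c$ has a cover in which no vertex lies in more than $t$ pieces.
\end{itemize}
The first is due to Roberts~\cite{Rob-69} and equals the least dimension in which $H$ is an intersection graph of axis-parallel boxes.
The other two were defined by Bl\"asius, Stumpf and Ueckerdt~\cite{BSU-18}, within the covering framework of Knauer and Ueckerdt~\cite{KU-16}.
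A single piece is a layer, and a layer uses each vertex at most once.
Hence
\[
 \bo_\ell(H) \leq \barbo(H) \leq \bo(H).
\]
The main theorem of~\cite{BSU-18} separates these parameters, and our aim is a simple proof of it.

\begin{theorem}[Bl\"asius, Stumpf and Ueckerdt~\cite{BSU-18}]\label{thm:separation}
 Let $k \geq 1$ be an integer. Then there are graphs $H_k$, $H'_k$ and $H''_k$ such that
 \begin{enumerate}[label = (\roman*)]
  \item $\bo_\ell(H_k) \geq k$,\label{enum:local}
  \item $\bo_\ell(H'_k) = 2$ and $\barbo(H'_k) \geq k$,\label{enum:union}
  \item $\barbo(H''_k) = 1$ and $\bo(H''_k) = k$.\label{enum:global}
 \end{enumerate}
\end{theorem}

\paragraph{Earlier proofs and related work.}
Part~\ref{enum:global} is Roberts' example~\cite{Rob-69}, the complement of a matching, and we keep it as in~\cite{BSU-18}.

For part~\ref{enum:local}, the proof in~\cite{BSU-18} takes a $2k$-regular graph of girth at least~$6$, shows that all pieces are forests, and double counts degrees.
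Esperet and Lichev~\cite{EL-22} sharpen this bound.
They also give a non-constructive proof, which encodes the graphs of small local boxicity and estimates their number; see also Majumder and Mathew~\cite{MM-18}.
We observe that the property behind~\ref{enum:global} already gives~\ref{enum:local}, explicitly and without any estimate, if one repeatedly takes disjoint copies and adds a universal vertex.
(Universal vertices are also used by Goetze and Schwebler~\cite{GS-26}, for local covers with bipartite graphs.)

Part~\ref{enum:union} is the substantial one.
Following Milans, Stolee and West~\cite{MSW-15}, the proof in~\cite{BSU-18} turns a cover of the line graph of $K_n$ into a coloring of triples, and finds six points with monochromatic triples by the hypergraph Ramsey theorem.
It is remarked there that ordered Ramsey numbers could be used instead.
We pass to a triangle-free subgraph of this line graph, the shift graph of Erd\H{o}s and Hajnal~\cite{EH-68}.
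Then it is enough to record one bit for each vertex and layer, namely whether some interval lies to the left of that of the vertex.

The closest earlier argument is that of Goetze, Stumpf and Ueckerdt~\cite{GSU-25}, who use shift graphs to separate local and union covering numbers for covers with bipartite graphs.
Our proof of~\ref{enum:union} carries this idea over to boxicity, in a direct form, and its ingredients are classical.
The bits are the usual bipartition of a triangle-free comparability graph, they are combined as by Harary, Hsu and Miller~\cite{HHM-77}, and the pigeonhole step is the standard one for the chromatic number of shift graphs.
Nor do we claim the observation that complements of shift graphs have local boxicity at most~$2$, which we believe is also made in~\cite{EL-22}.

\paragraph{Size of the gap.}
Our graph $H'_k$ has doubly exponentially many vertices.
This is unavoidable, as follows from known bounds on orientation covers.

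\begin{proposition}\label{prop:gap}
 The maximum of $\barbo(H)$ over all $N$-vertex graphs $H$ with $\bo_\ell(H) \leq 2$ is $(1+o(1))\log\log N$.
\end{proposition}

\paragraph{Organization of the paper.}
Section~\ref{sec:separation} contains the entire proof of Theorem~\ref{thm:separation}.
Proposition~\ref{prop:gap}, which that proof does not use, is shown in Section~\ref{sec:gap}.
We close with some remarks and a question in Section~\ref{sec:conclusions}.

\section{Separating the Three Parameters}\label{sec:separation}

\begin{lemma}\label{lem:basic}{\ }
 \begin{enumerate}[label = (\alph*)]
  \item Complete bipartite graphs are co-interval graphs, and so are induced subgraphs of co-interval graphs.\label{enum:examples}
  \item In a co-interval graph, any two disjoint edges are joined by an edge.\label{enum:joined}
 \end{enumerate}
\end{lemma}
\begin{proof}
 For~\ref{enum:examples}, give the two sides of a complete bipartite graph the intervals $[0,1]$ and $[2,3]$, and let the vertices of an induced subgraph keep their intervals.
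 For~\ref{enum:joined}, let $u \prec v$ and $x \prec y$.
 By symmetry we may assume that $I(u)$ ends no later than $I(x)$, and then $u \prec y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]{\ }
 \begin{enumerate}[label = (\roman*)]
  \item Let $F_0$ be a single vertex, and let $F_k$ consist of $k$ disjoint copies of $F_{k-1}$ and a vertex $w$ adjacent to all their vertices.
   We show by induction that in every cover of $F_k$ some vertex lies in at least $k$ pieces, so that we can take $H_k = F_k^c$.

   This is trivial for $k = 0$.
   For $k \geq 1$ we may assume that $w$ lies in fewer than $k$ pieces.
   By Lemma~\ref{lem:basic}~\ref{enum:joined} each of them has edges inside at most one copy, so there is a copy $F$ inside which none of them has an edge.
   Hence the pieces avoiding $w$, restricted to $V(F)$, form a cover of $F$.
   By induction some vertex $v$ of $F$ lies in at least $k-1$ pieces avoiding $w$.
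   A piece containing the edge $vw$ is one more.

  \item The \emph{shift graph} $S_n$ has the pairs $(a,b)$ of integers with $1 \leq a < b \leq n$ as vertices, and its edges join $(a,b)$ to $(b,c)$ for all $a<b<c$.
   It has no triangle: if $(a,b)$ had the least first entry in a triangle, then the other two pairs would both start with $b$ and so be non-adjacent.
   We claim that
   \begin{equation}
    \barbo(S_n^c) > t \quad \text{whenever} \quad n > 2^{2^t}.\label{eq:shift}
   \end{equation}
   Suppose that $S_n$ has a cover with $t$ layers.
   Write $u \prec_i v$ if $u \prec v$ in some piece of layer $i$.
   As these pieces are vertex-disjoint, $\prec_i$ is transitive.
   For each vertex $v$ and each $b \in [n]$ let
   \[
    L(v) = \{i \in [t] \mid u \prec_i v \text{ for some } u\}, \qquad A_b = \{L(a,b) \mid 1 \leq a < b\}.
   \]
   There are only $2^{2^t}$ families of subsets of $[t]$, so $A_b = A_c$ for some $b < c$.
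   Since $L(b,c) \in A_c = A_b$, there is an $a < b$ with $L(a,b) = L(b,c)$.
   The edge between $(a,b)$ and $(b,c)$ is covered in some layer $i$; name its ends $u$ and $v$ so that $u \prec_i v$.
   Then $i \in L(v) = L(u)$, so $x \prec_i u \prec_i v$ for some $x$.
   Now $x,u,v$ form a triangle, and this contradiction proves~\eqref{eq:shift}.

   Let $H'_k = S_n^c$ with $n = 2^{2^k}+1$, so that $\barbo(H'_k) > k$.
   For $1<b<n$, the pairs ending in $b$ and those starting with $b$ are the sides of a complete bipartite subgraph $B_b$ of $S_n$.
   These subgraphs form a cover, and $(a,b)$ can lie only in $B_a$ and $B_b$.
   Hence $\bo_\ell(H'_k) \leq 2$.
   Equality holds because a cover using each vertex at most once is a single layer, whereas $\barbo(H'_k) > 1$.

  \item Let $H''_k$ be the complement of a matching with $k$ edges.
   These edges, taken as $k$ pieces, form one layer.
   By Lemma~\ref{lem:basic}~\ref{enum:joined} no piece of any cover contains two of them.
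   Hence $\barbo(H''_k) = 1$ and $\bo(H''_k) = k$.\qedhere
 \end{enumerate}
\end{proof}

\section{Bounding the Gap}\label{sec:gap}

For $N \geq 3$ let $\sigma(N)$ be the least number of orientations of $K_N$ such that, for every vertex $i$, any two edges at $i$ are both directed away from $i$ in one of the orientations.
This parameter is due to Esperet, Gimbel and King~\cite{EGK-10}, and it is known that
\begin{equation}
 \sigma(N) = \log\log N + \tfrac{1}{2}\log\log\log N + O(1);\label{eq:sigma}
\end{equation}
see~\cite{EGK-10} and Janzer~\cite[Theorem~2]{Jan-20}.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
 For the lower bound, let $n = \lfloor\sqrt{N}\rfloor$ and pad $S_n$ with isolated vertices to a graph on $N$ vertices.
 Its complement has local boxicity at most~$2$ and, by~\eqref{eq:shift}, union boxicity at least $\log\log n = \log\log N - O(1)$.

 For the upper bound, let $G_1,\ldots,G_m$ be a cover of $H^c$ that uses every vertex at most twice.
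 We may assume that every piece has an edge, and then $m \leq N$.
 For each vertex $v$ of $H$ choose an edge $e(v)$ of the complete graph on $[N]$ that contains every $i$ with $v \in V(G_i)$.
 Given an orientation of this complete graph, let $V_i$ be the set of all $v \in V(G_i)$ for which $e(v)$ is directed away from $i$.
 The sets $V_i$ are disjoint, so the induced subgraphs $G_i[V_i]$ form a layer.

 Do this for $\sigma(N)$ orientations as in the definition of $\sigma$.
 If $uv \in E(G_i)$, then $e(u)$ and $e(v)$ are edges at $i$, and one of the orientations directs both away from $i$.
 (If $e(u) = e(v)$, pair this edge with any other edge at $i$.)
 The corresponding layer covers $uv$.
 Hence $\barbo(H) \leq \sigma(N)$, and~\eqref{eq:sigma} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The lower bounds in Theorem~\ref{thm:separation} come from two properties of the left-to-right order of intervals.
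Any two disjoint related pairs are joined by a third, which gives~\ref{enum:local} and~\ref{enum:global}, and the order is transitive, which gives~\ref{enum:union}.

The graph $H_k$ has more than $k!$ vertices, far more than the examples in~\cite{EL-22}, but its parameters can be read off exactly.
Indeed, the copies of $F_{k-1}$ in $F_k$ can share their layers, and the star at $w$ is one further layer.
So $\bo_\ell(H_k) = \barbo(H_k) = k$.

For part~\ref{enum:union}, the two bounds in Section~\ref{sec:gap} differ in the second-order term, and we do not know which of them is closer to the truth.

\begin{question}
 Does every $N$-vertex graph $H$ with $\bo_\ell(H) \leq 2$ satisfy $\barbo(H) \leq \log\log N + O(1)$?
\end{question}

\end{document}
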